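\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{A one-page proof that few small sets\\ have few arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge3$ and $\beta>0$ there are $\gamma,C>0$ such that, if $m\ge Cn^{1-1/(k-1)}$, then all but $\beta^m\binom nm$ of the $m$-element subsets of $[n]$ contain at least $\gamma n^2(m/n)^k$ arithmetic progressions of length $k$. We derive this known theorem from Szemer\'edi's theorem by double counting. We give each set a weight, and compare the effect of adding one point with the effect of adding a whole progression. The proof uses no containers, no deletion method and no concentration or second-moment inequality.
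\end{abstract}

\section{Introduction}

A \emph{$k$-AP} is a set of integers $\{a,a+d,\dots,a+(k-1)d\}$ with $d\ge1$. We write $[n]=\{1,\dots,n\}$. We give a new proof of the following theorem, which is Theorem~1.1 of Nenadov~\cite{N1}.

\begin{theorem}\label{thm:main}
For every integer $k\ge3$ and every $\beta>0$ there are $\gamma,C>0$ with the following property. If $Cn^{1-1/(k-1)}\le m\le n$, then at most $\beta^m\binom nm$ of the $m$-element subsets of $[n]$ contain fewer than $\gamma n^2(m/n)^k$ $k$-APs.
\end{theorem}

The only outside result we use is Szemer\'edi's theorem \cite{Sz}, in the standard form given by the averaging argument of Varnavides \cite{V}. That argument is recalled in the appendix.

\begin{theorem}[Szemer\'edi, Varnavides]\label{thm:sv}
For every $k\ge3$ and $\eps>0$ there is $K\ge1$ such that, if $n\ge K$, then every $A\subseteq[n]$ with $|A|\ge\eps n$ contains at least $n^2/K$ $k$-APs.
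\end{theorem}

The earlier proofs start from the same input. It cannot be avoided, because Theorem~\ref{thm:main} implies Szemer\'edi's theorem: a $k$-AP-free set of size $\alpha n\ge m$ has at least $(\alpha/3)^m\binom nm$ subsets of size $m$, all of them $k$-AP-free.

\paragraph{Previous proofs.}
Theorem~\ref{thm:main} implies Szemer\'edi's theorem in sparse random sets. That result is due to Kohayakawa, \L uczak and R\"odl \cite{KLR} for $k=3$, and to Conlon and Gowers \cite{CG} and Schacht \cite{Sch} in general. There are two established routes to Theorem~\ref{thm:main} itself.

The first is the container method. Balogh, Morris and Samotij \cite{BMS} proved the bound for sets with no $k$-AP. As noted in \cite{N1}, the container theorem of Saxton and Thomason \cite{ST} gives the full statement. Shorter proofs of container theorems were found by Bernshteyn, Delcourt, Towsner and Tserunyan \cite{BDTT}, by Nenadov and Pham \cite{NP}, and by Campos and Samotij \cite{CS}. The last two give the shortest earlier arguments that we know. On this route one extracts a small fingerprint from each set, builds a container from the fingerprint, shows that the containers are small, and sums over fingerprints. The theorems of \cite{NP,CS} are stated for independent sets, so a further step is needed to pass from sets with no progressions to sets with few.

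The second route is Nenadov's \cite{N1}, which builds on \cite{Sch} and is developed further in \cite{N2}. It is an induction on the number of terms of a progression that lie in the set. It needs a strengthened induction hypothesis, exposure in many rounds, the R\"odl--Ruci\'nski deletion method and the Paley--Zygmund inequality.

Related transference results have been proved by entropy \cite{KS} and through dense models \cite{CG,ABLM,N3}. These give finer information, by considerably longer arguments.

\paragraph{What is new.}
The contribution is the proof in Section~\ref{sec:proof}, which needs none of the steps just listed. It consists of two double counts, which together bound the ratio of consecutive terms of one sequence of numbers. It treats sets with few progressions directly, covers the whole range of $m$ at once, and gives $\gamma$ and $C$ explicitly in terms of the constant in Theorem~\ref{thm:sv}.

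Here is the idea. Give each set a weight that decays exponentially in its number of progressions, and let $Z_t$ be the total weight of the $t$-element sets. Trivially $Z_{t+1}\le\frac{n}{t+1}Z_t$, and we want to gain a small constant factor. If there is no such gain, then many points can be added to a set at little cost in weight. By Theorem~\ref{thm:sv}, these points form about $n^2$ progressions. Adding one of these progressions also costs little, and can be undone in only a few ways. This makes $Z_{t+k}$ larger than the trivial bound allows.

Sections \ref{sec:cor} and \ref{sec:general} are not needed for Theorem~\ref{thm:main}. Section~\ref{sec:cor} recovers the other two theorems of \cite{N1}, including the strengthened statement used for the induction there. Section~\ref{sec:general} applies the same scheme to independent sets in general hypergraphs.

\paragraph{Related ideas.}
Exponential weights are a standard tool for lower tails. Ours are a fixed-size version of the edge-penalty model, which Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS} analyse in the critical regime. Comparing two counts through a local modification is the classical switching method. The closest switching we know is Lemma~3.3 of Campos and Cheng \cite{CC}, which they credit to ChatGPT and which adapts a count of Park and Pham \cite{PP}. It adds a minimal part of an edge to an independent set, and it is used in \cite{CC} to sharpen container lemmas. As far as we know, it has not been observed that a switching can replace the containers altogether.

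\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume $\beta\le1$. Put $\eps=\beta^4/729$, take $K$ from Theorem~\ref{thm:sv}, and set
\[
\delta=\frac{\eps^{k^4+1}}{2^{k-1}k^3K},\qquad
\gamma=\frac\delta4,\qquad
C=\delta^{-1/(k-1)},\qquad
D=\delta n\Bigl(\frac mn\Bigr)^{k-1}.
\]
The bounds on $m$ give $D\ge1$ and $n\ge D/\delta\ge K$. Let $e(S)$ be the number of $k$-APs contained in $S$. We must count the $m$-element sets $S$ with $e(S)<\gamma n^2(m/n)^k=Dm/4$.

We use two facts about progressions:
\begin{gather}
\text{any two distinct points lie in at most $k^2$ $k$-APs;}\label{eq:codeg}\\
|A|\le\eps n+Ke(A)/n\quad\text{for every }A\subseteq[n].\label{eq:super}
\end{gather}
The first holds because a $k$-AP is determined by the positions that the two points occupy in it. The second is immediate from Theorem~\ref{thm:sv}.

Let $d(v,S)$ be the number of $k$-APs in $S\cup\{v\}$ that contain $v$. For $S\subseteq[n]$ and $t\ge0$, define
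\[
w(S)=\eps^{e(S)/D},\qquad
Z_t=\sum_{|S|=t}w(S),\qquad
L(S)=\{v\in[n]\setminus S: d(v,S)\le D\}.
\]

\paragraph{Adding a point.}
Every $(t+1)$-element set arises in $t+1$ ways by adding a point to a $t$-element set. Hence
\begin{equation}\label{eq:trivial}
(t+1)Z_{t+1}=\sum_{|S|=t}w(S)\sum_{v\notin S}\eps^{d(v,S)/D}\le nZ_t .
\end{equation}
In the inner sum, a point of $L(S)$ contributes at most $1$ and any other point at most $\eps$. So the inner sum is at most $\eps n+|L(S)|$. Applying \eqref{eq:super} to $L(S)$ gives
\begin{equation}\label{eq:point}
(t+1)Z_{t+1}\le2\eps nZ_t+\frac Kn\,W_t,
\qquad\text{where }W_t=\sum_{|S|=t}w(S)\,e(L(S)).
\end{equation}

\paragraph{Adding a progression.}
The number $W_t$ is the sum of $w(S)$ over all pairs $(S,P)$ in which $|S|=t$ and $P\subseteq L(S)$ is a $k$-AP. Map such a pair to the $(t+k)$-element set $T=S\cup P$. By \eqref{eq:codeg} and $D\ge1$, every $v\in P$ satisfies
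\[
d(v,T)\le d(v,S)+(k-1)k^2\le k^3D .
\]
This has two consequences. First, $e(T)\le e(S)+k^4D$, so $w(S)\le\eps^{-k^4}w(T)$. Second, each $T$ comes from at most $(t+k)k^3D$ pairs. Indeed, to recover the pair we choose a point $v\in T$ with $d(v,T)\le k^3D$, choose $P$ among the $d(v,T)$ progressions in $T$ through $v$, and put $S=T\setminus P$. Therefore
\begin{equation}\label{eq:prog}
W_t\le\eps^{-k^4}k^3D\,(t+k)Z_{t+k}.
\end{equation}

\paragraph{Comparing the two.}
Suppose that $t+1\ge m/2$. Using \eqref{eq:trivial} $k$ times, we get
\[
(t+k)Z_{t+k}\le nZ_{t+k-1}\le n(2n/m)^{k-1}Z_t .
\]
So \eqref{eq:prog} gives $W_t\le2^{k-1}k^3\eps^{-k^4}\delta n^2Z_t=\eps n^2Z_t/K$, and \eqref{eq:point} becomes
\begin{equation}\label{eq:gain}
(t+1)Z_{t+1}\le3\eps nZ_t .
\end{equation}
Thus \eqref{eq:gain} holds for at least half of the values $t=0,\dots,m-1$, and \eqref{eq:trivial} holds for the rest. Since $Z_0=1$, we obtain $Z_m\le(3\eps)^{m/2}n^m/m!$. Every set with $e(S)<Dm/4$ has weight at least $\eps^{m/4}$. The number of such sets of size $m$ is therefore at most
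\[
\eps^{-m/4}Z_m\le(9\eps)^{m/4}\,\frac{n^m}{m!}
=\Bigl(\frac\beta3\Bigr)^m\frac{n^m}{m!}\le\beta^m\binom nm,
\]
where the last step uses $m!\ge(m/3)^m$ and $\binom nm\ge(n/m)^m$. \qed

\section{The random and robust versions}\label{sec:cor}

We first recall the standard deduction of Szemer\'edi's theorem in random sets, which is Theorem~1.2 of \cite{N1}.

\begin{corollary}[\cite{CG,Sch}]
For every $k\ge3$ and $0<\alpha\le1$ there is $C'>0$ with the following property. Let $R$ contain each element of $[n]$ independently with probability $p\ge C'n^{-1/(k-1)}$. With probability tending to $1$ as $n\to\infty$, every subset of $R$ of size at least $\alpha|R|$ contains a $k$-AP.
\end{corollary}

\begin{proof}
Take $C$ from Theorem~\ref{thm:main} with $\beta=\alpha/12$. Put $C'=2C/\alpha$ and $m=\lceil\alpha pn/2\rceil$. The expected number of $k$-AP-free $m$-element subsets of $R$ is at most
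\[
\beta^m\binom nm p^m\le(3\beta pn/m)^m\le2^{-m}=o(1).
\]
Also $|R|\ge pn/2$ with probability $1-o(1)$, and then every subset of $R$ of size at least $\alpha|R|$ has at least $m$ elements.
\end{proof}

Apart from \eqref{eq:codeg} and \eqref{eq:super}, Section~\ref{sec:proof} used only that there are at most $n$ points and that each progression has $k\ge2$ of them. Word for word, it therefore proves the following.

\begin{proposition}\label{prop:abstract}
Let $k\ge2$, $0<\beta\le1$ and $K\ge1$, and define $\eps,\gamma,C$ as in Section~\ref{sec:proof}. Consider a $k$-uniform hypergraph on at most $n$ points, and let $e(A)$ be the number of edges inside $A$. Suppose that any two points lie in at most $k^2$ edges, and that $|A|\le\eps n+Ke(A)/n$ for every set $A$ of points. If $Cn^{1-1/(k-1)}\le m\le n$, then at most $\beta^m\binom nm$ sets of $m$ points contain fewer than $\gamma n^2(m/n)^k$ edges.
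\end{proposition}

This gives the strengthened statement \cite[Theorem~2.1]{N1}. There a sufficiently small proportion of $S$ may be deleted; here we may delete half.

\begin{corollary}
Let $k\ge3$ and $0\le r\le k$ be integers, and let $\alpha,\beta>0$. There are $\gamma,C>0$ such that the following holds whenever $Cn^{1-1/(k-1)}\le m\le n$ and $U\subseteq[n]$ has size at least $\alpha n$. For all but at most $\beta^m\binom nm$ of the $m$-element sets $S\subseteq U$, and for every $X\subseteq S$ with $|X|\le m/2$, at least $\gamma n^2(m/n)^r$ of the $k$-APs in $U$ have $r$ or more points in $S\setminus X$.
\end{corollary}

\begin{proof}
We may assume $\beta\le1$. Since $n\ge C^{k-1}$, we may also assume that $n$ is large. We first prove the statement for $X=\emptyset$ only. Take $\eps$ and $K$ as in Section~\ref{sec:proof}. The case $r=0$ is Theorem~\ref{thm:sv}.

For $r=1$, let $B$ be the set of points of $U$ that lie in at most $\eps n/K$ of the $k$-APs in $U$. Then $e(B)\le\eps n^2/K$, so $|B|\le2\eps n$ by \eqref{eq:super}. The number of $m$-element sets with at least half of their points in $B$ is thus at most $2^m(2\eps)^{m/2}n^m/m!\le\beta^m\binom nm$. Every other $m$-element subset of $U$ meets at least $\eps nm/(2kK)$ of the $k$-APs in $U$.

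For $r\ge2$, form an $r$-uniform hypergraph on $U$ by taking the first $r$ terms of each $k$-AP in $U$. Its edges are $r$-APs, so any two points lie in at most $r^2$ of them. Distinct $k$-APs give distinct edges, so \eqref{eq:super} holds for this hypergraph too. As $n^{1-1/(r-1)}\le n^{1-1/(k-1)}$, Proposition~\ref{prop:abstract} applies with $r$ in place of $k$ and gives the claim.

Now we allow deletions. Let $\gamma',C'$ be the constants just obtained, with $\beta^2/4$ in place of $\beta$. Put $\gamma=2^{-k}\gamma'$, $C=2C'$ and $s=\lceil m/2\rceil$. If the conclusion fails for $S$ and $X$, then any $s$-element subset of $S\setminus X$ is one of the at most $(\beta^2/4)^s\binom ns$ exceptional sets of size $s$. So the number of such $S$ is at most
\[
\Bigl(\frac{\beta^2}4\Bigr)^{s}\binom ns\binom{n-s}{m-s}
=\Bigl(\frac\beta2\Bigr)^{2s}\binom ms\binom nm\le\beta^m\binom nm. \qedhere
\]
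\end{proof}

\section{Independent sets in general hypergraphs}\label{sec:general}

If we count only independent sets, that is, sets containing no edge, then the same scheme works without weights and without bounded codegrees. The second paragraph of the proof below is the count of Park and Pham \cite{PP}, in the form used in \cite[Lemma~3.3]{CC}. Our point is that it bounds the number of independent sets directly.

\begin{proposition}\label{prop:general}
Let $H$ be a $k$-uniform hypergraph on $n$ vertices, $k\ge2$, in which any $\ell$ vertices lie in at most $\Delta_\ell$ edges. Let $\alpha,M>0$, and suppose that every set of more than $\alpha n$ vertices contains at least $M$ edges. Given integers $1\le t_0\le m\le n$, put
\[
\eta=\frac nM\sum_{\ell=2}^k\binom k\ell\Delta_\ell\Bigl(\frac n{t_0}\Bigr)^{\ell-1}.
\]
Then $H$ has at most $(\alpha+\eta)^{m-t_0}\binom nm$ independent sets of size $m$.
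\end{proposition}

\begin{proof}
Let $N_t$ be the number of independent sets of size $t$, so that $(t+1)N_{t+1}\le nN_t$ for all $t$. Fix $t$ with $t_0\le t<m$, and let $I$ range over the independent sets of size $t$. Let $A(I)\supseteq I$ be the set of vertices $v$ for which $I\cup\{v\}$ is independent. Every vertex set $A$ satisfies $|A|-t\le(n-t)|A|/n$ and $|A|/n\le\alpha+e(A)/M$. Hence
\begin{equation}\label{eq:hard}
(t+1)N_{t+1}=\sum_I\bigl(|A(I)|-t\bigr)\le(n-t)\Bigl(\alpha N_t+\frac1M\sum_Ie(A(I))\Bigr).
\end{equation}

For each pair $(I,P)$ with $P\subseteq A(I)$ an edge, choose a minimal $F\subseteq P$ such that $T=I\cup F$ contains an edge. Then $F\cap I=\emptyset$, and $\ell=|F|\ge2$ by the definition of $A(I)$. By minimality, removing any point of $F$ from $T$ leaves an independent set. So, for given $\ell$, there are at most $nN_{t+\ell-1}\le n(n/t_0)^{\ell-1}N_t$ choices for $T$. For the same reason $F$ lies in every edge inside $T$, which leaves at most $\binom k\ell$ choices for $F$. Finally $I=T\setminus F$, and there are at most $\Delta_\ell$ choices for $P\supseteq F$. Thus $\sum_Ie(A(I))\le\eta MN_t$.

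Now \eqref{eq:hard} gives $N_{t+1}/\binom n{t+1}\le(\alpha+\eta)N_t/\binom nt$. Iterating from $N_{t_0}\le\binom n{t_0}$ completes the proof.
\end{proof}

The usual hypotheses of the container method are $\Delta_\ell\le Kp^{\ell-1}e(H)/n$ and $M=c\,e(H)$. Under them, $t_0\ge Cpn$ with $C\ge1$ gives $\eta\le2^kK/(cC)$, which is small when $C$ is large. So Proposition~\ref{prop:general} is a counting transference theorem of the same kind as \cite[Theorem~5.4]{BMS}. It does not produce containers, which carry more structural information.

\appendix
\section{Varnavides' averaging argument}

We recall how Theorem~\ref{thm:sv} follows from Szemer\'edi's theorem. Assume $\eps\le1$. By Szemer\'edi's theorem there is $q\ge k$ such that every subset of a $q$-AP with at least $\eps q/4$ elements contains a $k$-AP. Let $n\ge q$, and let $A\subseteq[n]$ have size at least $\eps n$.

Fix a positive integer $d\le n/q$. At most $2n$ of the $q$-APs in $\mathbb Z$ with difference $d$ meet $[n]$, and each point of $A$ lies in exactly $q$ of them. Those with fewer than $\eps q/4$ points of $A$ account for at most $\eps nq/2$ of these incidences. So at least $\eps n/2$ of them have at least $\eps q/4$ points of $A$, and hence contain a $k$-AP in $A$. There are at least $n/(2q)$ values of $d$, and each $k$-AP lies in at most $q^2$ $q$-APs. Thus $A$ contains at least $\eps n^2/(4q^3)$ $k$-APs, and we may take $K=4q^3/\eps$.

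\end{document}
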